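\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{smpl}[thm]{Example}

\newcommand{\Ups}{\boldsymbol{\Upsilon}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\HGP}{\mathbf{HGP}}
\newcommand{\GP}{\mathbf{GP}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ppi}{\boldsymbol{\pi}}
\newcommand{\opi}{\vec{\boldsymbol{\pi}}}
\newcommand{\otau}{\vec{\boldsymbol{\tau}}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bv}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\comu}{comu}
\DeclareMathOperator{\conv}{conv}

\title{The kernel of chromatic quasisymmetric functions by inclusion--exclusion}
\author{Claude}
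\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penaguiao proved that modular relations and isomorphism relations span the kernel of the chromatic symmetric function. He obtained a similar description for hypergraphic polytopes, treated the non-commutative versions of both maps, and determined all four images.

We prove these four theorems with one change of basis. If each graph or hypergraph is replaced by the alternating sum of all those that contain it, then every coloring contributes to exactly one basis vector, and the kernel and the image can be read off. No rewriting procedure or triangularity argument is needed. The same computation gives a spanning set for the kernel on all generalized permutahedra.
\end{abstract}

\section{Introduction}

\subsection*{Chromatic functions of graphs}

A \emph{coloring} of $[n]=\{1,\dots,n\}$ is a map $f:[n]\to\{1,2,\dots\}$. We record it by the monomial $x_f=x_{f(1)}\cdots x_{f(n)}$ in commuting variables, or by the word $\ba_f=\ba_{f(1)}\cdots\ba_{f(n)}$ in non-commuting variables. We identify a simple graph $G$ on $[n]$ with its edge set, and call $f$ \emph{proper} for $G$ if the two ends of each edge receive different colors.

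Fix a field of characteristic zero, and let $\bG$ be the vector space with a basis vector $\bv G$ for each $n\geq0$ and each graph $G$ on $[n]$. The chromatic symmetric function of Stanley \cite{Sta} and its non-commutative version, due to Gebhard and Sagan \cite{GS}, are the linear maps
\[
\Psi_{\bG}\bv G=\sum_{f\text{ proper for }G}x_f\,,\qquad
\Ups_{\bG}\bv G=\sum_{f\text{ proper for }G}\ba_f\,.
\]
They take values in the symmetric functions $Sym$ and in the word symmetric functions $\mathbf{WSym}$, respectively.

An \emph{isomorphism relation} is a difference $\bv G-\bv{\sigma G}$ with $\sigma\in S_n$. A \emph{modular relation} is a vector
\begin{equation}\label{eq:modgraph}
\bv G-\bv{G\cup\{uv\}}-\bv{G\cup\{vw\}}+\bv{G\cup\{uv,vw\}}\,,
\end{equation}
where $u,v,w$ are distinct vertices with $uw\in G$ and $uv,vw\notin G$. The modular relations were found by Guay-Paquet \cite{GP} and by Orellana and Scott \cite{OS}. Penaguiao \cite[Theorems 1 and 2]{Pen} showed that no further relations are needed.

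\begin{thm}[Kernel and image of $\Ups_{\bG}$]\label{thm:G}
The kernel of $\Ups_{\bG}$ is the span of the modular relations, and its image is $\mathbf{WSym}$.
\end{thm}

\begin{thm}[Kernel and image of $\Psi_{\bG}$]\label{thm:Gc}
The kernel of $\Psi_{\bG}$ is the span of the modular and isomorphism relations, and its image is $Sym$.
\end{thm}

\subsection*{Hypergraphic polytopes}

For a polytope $\fq\subseteq\mathbb R^n$ and a map $f:[n]\to\mathbb R$, let $\fq_f$ be the face of $\fq$ on which $y\mapsto\sum_if(i)y_i$ is smallest. We call $f$ \emph{$\fq$-generic} if $\fq_f$ is a point.

For $\emptyset\neq J\subseteq[n]$, let $\fs_J=\conv\{e_j: j\in J\}$. A \emph{hypergraphic polytope} is a Minkowski sum $\fq=\sum_Jc_J\fs_J$ with real coefficients $c_J\geq0$, and its \emph{support} is $\mathcal F(\fq)=\{J:c_J>0\}$. For a family $A$ of non-empty subsets of $[n]$, we put $\fh(A)=\sum_{J\in A}\fs_J$, the empty sum being $\{0\}$.

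Let $\HGP$ have a basis vector $\bv\fq$ for each $n\geq 0$ and each hypergraphic polytope $\fq\subseteq\mathbb R^n$; see \cite{AA}. The brackets keep formal sums apart from Minkowski sums. Following \cite{BJR,Gru,Pen}, set
\begin{equation}\label{eq:defpoly}
\Psi_{\HGP}\bv\fq=\sum_{f\ \fq\text{-generic}}x_f\,,\qquad
\Ups_{\HGP}\bv\fq=\sum_{f\ \fq\text{-generic}}\ba_f\,.
\end{equation}
These maps take values in the quasisymmetric functions $QSym$ and in the word quasisymmetric functions $\mathbf{WQSym}$. Three families of relations are introduced in \cite{Pen}.
\begin{itemize}
\item A \emph{simple relation} is a difference $\bv{\fq}-\bv{\fq'}$ with $\mathcal F(\fq)=\mathcal F(\fq')$.
\item An \emph{isomorphism relation} is a difference $\bv\fq-\bv{\sigma\fq}$, where $\sigma\in S_n$ acts by $\sigma e_i=e_{\sigma(i)}$.
\item A \emph{modular relation} is a vector
\begin{equation}\label{eq:modpoly}
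\sum_{T\subseteq B}(-1)^{|T|}\bv{\fh(A\cup T)}\,,
\end{equation}
where $A$ and $B$ are disjoint families of non-empty subsets of $[n]$ with the following property: every coloring that has a unique minimizer on each member of $A$ also has a unique minimizer on some member of $B$.
\end{itemize}
In \cite{Pen} the last condition is phrased with set compositions in place of colorings. The two forms agree, because only the relative order of the colors matters. The next two results are \cite[Theorems 3 and 4]{Pen}. The singleton commuting space $\mathbf{SC}$ is recalled in Section~\ref{sec:bases}.

\begin{thm}[Kernel and image of $\Ups_{\HGP}$]\label{thm:H}
The kernel of $\Ups_{\HGP}$ is the span of the simple and modular relations, and its image is the proper subspace $\mathbf{SC}$ of $\mathbf{WQSym}$.
\end{thm}

\begin{thm}[Kernel and image of $\Psi_{\HGP}$]\label{thm:Hc}
The kernel of $\Psi_{\HGP}$ is the span of the simple, modular and isomorphism relations, and its image is $QSym$.
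\end{thm}

\subsection*{A change of basis}

The proofs in \cite{Pen} have three stages. First, the objects are ordered, and the relations are applied repeatedly until only special objects remain, such as complete multipartite graphs. Second, the non-commutative functions of the special objects are shown to be independent, by triangularity with respect to a partial order. Third, this order is projected to integer partitions or compositions, and triangularity is proved again in commuting variables. For polytopes, both orders have to be constructed for the purpose.

Later work also reduces to special objects whose functions are independent. Crew, Haithcock, Reynes and Spirkl \cite{CHRS} extend Theorem~\ref{thm:Gc} to multisymmetric functions in this way. The same plan is followed by Crew and Spirkl \cite{CS22} for the Tutte symmetric function, and by Penaguiao and Rehberg \cite{PR1,PR2} for matroids. The basis of $Sym$ given by complete multipartite graphs, a by-product of the original proof, is studied in \cite{CS21}.

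We replace all three stages by passing to the basis
\[
\delta_G=\sum_{H\supseteq G}(-1)^{|H\setminus G|}\bv H\,,
\]
where $H$ runs over graphs on $[n]$. While $\Ups_{\bG}\bv G$ lists the colorings whose set of bichromatic pairs \emph{contains} $G$, the series $\Ups_{\bG}(\delta_G)$ lists those whose set of bichromatic pairs \emph{equals} $G$. So $\Ups_{\bG}(\delta_G)$ is either a single element of the monomial basis or zero. When it is zero, the terms of $\delta_G$ fall into groups of four, each a modular relation up to sign. For hypergraphic polytopes even this grouping is unnecessary, as a basis vector with zero image is itself a modular relation. In all four theorems, the linear independence that we need holds because the series involved have no monomial in common.

The alternating sums themselves are classical. They are Solomon's idempotents \cite{Sol} in the M\"obius algebra of a Boolean lattice, and they convert subgraph counts into induced subgraph counts, as in \cite{LS}. Up to complementation, Grinberg and Reiner \cite[Section 7.3]{GR} use them as a basis of the Hopf algebra of unlabeled graphs to prove its self-duality. Series that list the colorings satisfying a Boolean condition are studied by Breuer and Klivans \cite{BK}. Our contribution is the use of this basis for the kernel problem, which to our knowledge is new. We keep two elementary observations from \cite{Pen} and prove them again: a graph that is not complete multipartite has three vertices spanning exactly one edge, and Lemma~\ref{lm:type}.

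Section~\ref{sec:prelim} carries out the change of basis and fixes notation. Theorems~\ref{thm:G} and~\ref{thm:Gc} are proved in Section~\ref{sec:graphs}, and Theorems~\ref{thm:H} and~\ref{thm:Hc} in Section~\ref{sec:poly}. That section ends with the case of all generalized permutahedra, which was left open in \cite{Pen}. None of the proofs relies on a cited result.

\section{Preliminaries}\label{sec:prelim}

All our maps preserve the degree, so we fix $n$ from now on. We write $\comu$ for the linear map that lets the variables commute, sending $\ba_f$ to $x_f$.

\subsection{Linear algebra on subsets}\label{sec:linalg}

Let $X$ be a finite set, and suppose that a subset $U(f)\subseteq X$ is given for each coloring $f$ of $[n]$. One should think of $X$ as the set of possible edges, and of $U(f)$ as the set of those that $f$ colors properly. Call a subset of $X$ \emph{realizable} if it equals $U(f)$ for some $f$.

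Let $V$ be the vector space with basis $\{\bv A: A\subseteq X\}$, and define linear maps on $V$ by
\[
\Ups\bv A=\sum_{f:\ A\subseteq U(f)}\ba_f\,,\qquad \Psi=\comu\circ\Ups\,.
\]
For disjoint $A,B\subseteq X$, put
\[
\rho(A,B)=\sum_{T\subseteq B}(-1)^{|T|}\bv{A\cup T}\,,\qquad \delta_A=\rho(A,X\setminus A)\,.
\]
The coefficient of $\ba_f$ in $\Ups(\rho(A,B))$ is zero if $A\not\subseteq U(f)$, and is $\sum_{T\subseteq B\cap U(f)}(-1)^{|T|}$ otherwise. This sum is $1$ if $B\cap U(f)$ is empty, and $0$ if not. Therefore
\begin{equation}\label{eq:sieve}
\Ups(\rho(A,B))=\sum_{\substack{f:\ A\subseteq U(f)\\ B\cap U(f)=\emptyset}}\ba_f\,,
\qquad\text{and in particular}\qquad
\Ups(\delta_A)=\sum_{f:\ U(f)=A}\ba_f\,.
\end{equation}

\begin{lm}\label{lm:nc}
The vectors $\delta_A$ form a basis of $V$. Those with $A$ not realizable form a basis of $\ker\Ups$, and the images of the others form a basis of $\im\Ups$.
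\end{lm}

\begin{lm}\label{lm:c}
Suppose that $S_n$ acts on $X$, and that $U(f\circ\sigma^{-1})=\sigma U(f)$ for all $f$ and $\sigma$. Then $\ker\Psi$ is spanned by $\ker\Ups$ and the differences $\bv A-\bv{\sigma A}$.
\end{lm}

\begin{proof}[Proof of Lemma~\ref{lm:nc}]
We have
\begin{equation}\label{eq:invert}
\bv A=\sum_{A\subseteq B\subseteq X}\delta_B\,,
\end{equation}
since the coefficient of $\bv C$ on the right is $\sum_{A\subseteq B\subseteq C}(-1)^{|C\setminus B|}$, which is $1$ if $C=A$ and $0$ otherwise. So the $2^{|X|}$ vectors $\delta_A$ span $V$ and form a basis. By \eqref{eq:sieve}, $\Ups(\delta_A)$ is zero exactly when $A$ is not realizable. No word occurs in two of the remaining series, so they are linearly independent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:c}]
Let $W$ be the span in the statement. The bijection $f\mapsto f\circ\sigma^{-1}$ preserves $x_f$, so $\Psi\bv A=\Psi\bv{\sigma A}$, and $W\subseteq\ker\Psi$.

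The space $W$ contains $\delta_A$ for non-realizable $A$. It also contains every $\delta_A-\delta_{\sigma A}$, as $\delta_{\sigma A}$ is obtained by applying $\sigma$ to each term of $\delta_A$. Hence $V/W$ is spanned by $\delta_{A_1},\dots,\delta_{A_r}$, where the $A_i$ represent the distinct orbits of realizable sets. It remains to see that the series
\[
\Psi(\delta_{A_i})=\sum_{f:\ U(f)=A_i}x_f
\]
are linearly independent. Each is non-zero, as the characteristic is zero. No monomial occurs in two of them: if $x_f=x_g$, then $g=f\circ\sigma^{-1}$ for some $\sigma$, so $U(f)$ and $U(g)$ lie in the same orbit.
\end{proof}

\subsection{Monomial bases}\label{sec:bases}

The non-empty color classes of a coloring form a set partition of $[n]$. Listed by increasing color, they form a set composition $S_1|\cdots|S_k$. Let $\mathbf m_{\ppi}$ be the sum of the $\ba_f$ over the colorings with set partition $\ppi$, and let $\mathbf M_{\opi}$ be the sum over those with set composition $\opi$. These are the monomial bases of $\mathbf{WSym}$ and $\mathbf{WQSym}$.

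Write $\lambda(\ppi)$ and $\alpha(\opi)$ for the integer partition and the composition formed by the block sizes. Then $\comu(\mathbf m_{\ppi})$ is a positive integer multiple of the monomial symmetric function $m_{\lambda(\ppi)}$, and $\comu(\mathbf M_{\opi})$ is the monomial quasisymmetric function $M_{\alpha(\opi)}$. The $m_\lambda$ span $Sym$, and the $M_\alpha$ span $QSym$.

Let $U(\opi)$ be the family of non-empty $J\subseteq[n]$ such that the first block of $\opi$ that meets $J$ does so in exactly one element. As in \cite{Pen}, we write $\opi\sim\otau$ if $U(\opi)=U(\otau)$, and we define $\mathbf{SC}$ as the span, over all degrees, of the class sums
\[
\mathbf N_{[\opi]}=\sum_{\otau\sim\opi}\mathbf M_{\otau}\,.
\]

\subsection{Faces of Minkowski sums}

A linear function is minimized on $\fp+\fq$ by minimizing it on each summand, so $(\fp+\fq)_f=\fp_f+\fq_f$. A Minkowski sum is a point exactly when each summand is a point. Thus
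\begin{equation}\label{eq:mink}
f\text{ is }(\fp+\fq)\text{-generic}\iff f\text{ is both }\fp\text{-generic and }\fq\text{-generic}.
\end{equation}
The minimum of $\sum_{i\in I}y_i$ on $\fq=\sum_Jc_J\fs_J$ is $\sum_{J\subseteq I}c_J$. These numbers, for $I\subseteq[n]$, determine the $c_J$, so the support $\mathcal F(\fq)$ is well defined.

Finally, $f$ is $\fq$-generic if and only if $f\circ\sigma^{-1}$ is $\sigma\fq$-generic. So the commutative series in \eqref{eq:defpoly} is the same for $\fq$ and $\sigma\fq$, whatever the polytope $\fq$.

\section{The theorems on graphs}\label{sec:graphs}

In Section~\ref{sec:linalg}, let $X$ be the set of two-element subsets of $[n]$, and let
\[
U(f)=\{uv\in X: f(u)\neq f(v)\}\,.
\]
Then $V$ is the degree $n$ part of $\bG$, the maps $\Ups$ and $\Psi$ are $\Ups_{\bG}$ and $\Psi_{\bG}$, and the hypothesis of Lemma~\ref{lm:c} holds.

\begin{proof}[Proof of Theorem~\ref{thm:G}]
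The modular relation \eqref{eq:modgraph} is $\rho(G,\{uv,vw\})$, with $uw\in G$. It lies in the kernel by \eqref{eq:sieve}, since no coloring has both $f(u)\neq f(w)$ and $f(u)=f(v)=f(w)$.

By Lemma~\ref{lm:nc}, the kernel is spanned by the $\delta_G$ with $G$ not realizable. For such a graph, the relation ``equal or non-adjacent'' on the vertices is not transitive. Indeed, it would otherwise be an equivalence relation, and giving each class its own color would realize $G$. So there are distinct $u,v,w$ with $uv,vw\notin G$ and $uw\in G$. Grouping the terms of $\delta_G$ according to their edges other than $uv$ and $vw$ gives
\[
\delta_G=\sum_{T\subseteq X\setminus(G\cup\{uv,vw\})}(-1)^{|T|}\,\rho(G\cup T,\{uv,vw\})\,,
\]
which is a signed sum of modular relations.

Two colorings have the same set $U(f)$ exactly when they have the same set partition. By \eqref{eq:sieve}, the non-zero series $\Ups(\delta_G)$ are therefore precisely the $\mathbf m_{\ppi}$, and the image is $\mathbf{WSym}$.
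\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gc}]
The kernel is given by Lemma~\ref{lm:c} and Theorem~\ref{thm:G}. The image is $\comu(\mathbf{WSym})=Sym$.
\end{proof}

\begin{smpl}
There are eight graphs on $[3]$. For the three graphs with one edge, $\delta_G$ is a modular relation. The other five vectors $\delta_G$ are sent to the five functions $\mathbf m_{\ppi}$. For instance, $\delta_{\{12,13\}}=\bv{\{12,13\}}-\bv{\{12,13,23\}}$ is sent to $\mathbf m_{\{\{1\},\{2,3\}\}}$.
\end{smpl}

\begin{rem}
The proof writes any $z=\sum_Gt_G\bv G\in\ker\Ups_{\bG}$ explicitly in terms of modular relations. By \eqref{eq:invert}, we have $z=\sum_H\big(\sum_{G\subseteq H}t_G\big)\delta_H$. Only non-realizable graphs $H$ contribute, and each such $\delta_H$ was expanded above.
\end{rem}

\section{The theorems on hypergraphic polytopes}\label{sec:poly}

\subsection{Kernel and image}

Now let $X$ be the set of all non-empty subsets of $[n]$, and let
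\[
U(f)=\{J\in X: f\text{ has a unique minimizer on }J\}\,.
\]
The hypothesis of Lemma~\ref{lm:c} holds again, and $U(f)=U(\opi)$ if $f$ has set composition $\opi$. The linear function defined by $f$ takes the value $f(j)$ at the vertex $e_j$ of $\fs_J$, so $f$ is $\fs_J$-generic exactly when $J\in U(f)$. By \eqref{eq:mink}, for a hypergraphic polytope $\fq$,
\begin{equation}\label{eq:generic}
f\text{ is }\fq\text{-generic}\iff\mathcal F(\fq)\subseteq U(f)\,.
\end{equation}
We regard $V$ as a subspace of $\HGP$ by identifying $\bv A$ with $\bv{\fh(A)}$. By \eqref{eq:generic}, the maps $\Ups_{\HGP}$ and $\Psi_{\HGP}$ restrict to $\Ups$ and $\Psi$, and they vanish on the simple relations. Every $\bv\fq$ differs from $\bv{\fh(\mathcal F(\fq))}\in V$ by a simple relation. Hence each of the two maps has the same image as its restriction to $V$, and its kernel is spanned by the kernel of that restriction and the simple relations.

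\begin{proof}[Proof of Theorem~\ref{thm:H}]
The modular relations \eqref{eq:modpoly} are the vectors $\rho(A,B)$ for which no coloring satisfies both $A\subseteq U(f)$ and $B\cap U(f)=\emptyset$. They lie in $\ker\Ups$ by \eqref{eq:sieve}. Taking $B=X\setminus A$ shows that they include every $\delta_A$ with $A$ not realizable, so they span $\ker\Ups$ by Lemma~\ref{lm:nc}.

For a realizable set $A=U(\opi)$, equation \eqref{eq:sieve} reads $\Ups(\delta_A)=\mathbf N_{[\opi]}$. So the image is $\mathbf{SC}$. This space does not contain $\mathbf M_{1|2}$, because $1|2\sim2|1$.
\end{proof}

The next lemma is needed only for the surjectivity of $\Psi_{\HGP}$. It appears in \cite{Pen}, where pairs and triples also serve as test sets.

\begin{lm}\label{lm:type}
If $\opi\sim\otau$, then $\alpha(\opi)=\alpha(\otau)$.
\end{lm}

\begin{proof}
Distinct elements $i,j$ share a block of $\opi$ exactly when $\{i,j\}\notin U(\opi)$. If they do, a third element $k$ lies in an earlier block exactly when $\{i,j,k\}\in U(\opi)$. So $U(\opi)$ determines each part of $\alpha(\opi)$ greater than $1$, together with the sum of the parts before it. All other parts equal $1$, so $\alpha(\opi)$ is determined.
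\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hc}]
We have seen that all three families of relations lie in the kernel. They span it by Lemma~\ref{lm:c} and Theorem~\ref{thm:H}, since $\bv A-\bv{\sigma A}$ is the isomorphism relation $\bv{\fh(A)}-\bv{\sigma\fh(A)}$. By Lemma~\ref{lm:type}, $\comu(\mathbf N_{[\opi]})$ is a positive integer multiple of $M_{\alpha(\opi)}$. Every composition has the form $\alpha(\opi)$, so the image is $\comu(\mathbf{SC})=QSym$.
\end{proof}

\subsection{Generalized permutahedra}

A polytope $\fq\subseteq\mathbb R^n$ is a \emph{generalized permutahedron} if the face $\fq_f$ depends only on the relative order, ties included, of the values of $f:[n]\to\mathbb R$. This class contains $\{0\}$ and is closed under Minkowski sums and under $S_n$. Let $\GP$ be the vector space with these polytopes as a basis, and define $\Psi_{\GP}$ and $\Ups_{\GP}$ as in \eqref{eq:defpoly}.

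To describe the kernels, it suffices to allow arbitrary summands in \eqref{eq:modpoly}. Let $\fq$ be a generalized permutahedron in $\mathbb R^n$ and let $B$ be a finite set of them. If every $\fq$-generic coloring is $\fp$-generic for some $\fp\in B$, we call
\begin{equation}\label{eq:modgp}
\sum_{T\subseteq B}(-1)^{|T|}\Big\langle\fq+\sum_{\fp\in T}\fp\Big\rangle
\end{equation}
a \emph{modular relation on generalized permutahedra}. Like \eqref{eq:modpoly}, these relations are specified by a condition on colorings. We do not claim that they are short or that they form a minimal set.

\begin{thm}[Kernels of $\Ups_{\GP}$ and $\Psi_{\GP}$]
The relations \eqref{eq:modgp} span $\ker\Ups_{\GP}$. Together with the isomorphism relations $\bv\fq-\bv{\sigma\fq}$, they span $\ker\Psi_{\GP}$.
\end{thm}

\begin{proof}
Let $X$ be any finite $S_n$-stable set of generalized permutahedra in $\mathbb R^n$, and let $U(f)=\{\fp\in X: f\text{ is }\fp\text{-generic}\}$. The hypothesis of Lemma~\ref{lm:c} holds. Define a linear map $\theta:V\to\GP$ by $\theta\bv A=\bv{\sum_{\fp\in A}\fp}$. By \eqref{eq:mink}, we have $\Ups_{\GP}\circ\theta=\Ups$ and $\Psi_{\GP}\circ\theta=\Psi$. If $A$ is not realizable, then $\theta(\delta_A)$ is the relation \eqref{eq:modgp} with $\fq=\sum_{\fp\in A}\fp$ and $B=X\setminus A$. Also, $\theta(\bv A-\bv{\sigma A})$ is an isomorphism relation.

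Given an element $z$ of degree $n$ in either kernel, choose $X$ to contain all the polytopes that occur in $z$. Then $z=\theta(z')$ for some $z'\in V$, which lies in $\ker\Ups$ or $\ker\Psi$ accordingly. Lemmas~\ref{lm:nc} and~\ref{lm:c}, applied to $z'$, show that $z$ is in the stated span.

Conversely, $\Psi_{\GP}$ vanishes on isomorphism relations. Let $\chi_f(\fp)$ be $1$ if $f$ is $\fp$-generic, and $0$ otherwise. By \eqref{eq:mink}, the coefficient of $\ba_f$ in the image of \eqref{eq:modgp} under $\Ups_{\GP}$ is $\chi_f(\fq)\prod_{\fp\in B}(1-\chi_f(\fp))$, which is zero by the condition on $\fq$ and $B$.
\end{proof}

\end{document}
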